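\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,etoolbox}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\AtBeginEnvironment{proof}{\setcounter{claim}{0}}
\newenvironment{claimproof}{\proof[Proof of Claim \theclaim]}{\endproof}
\newenvironment{claimproof*}{\proof[Proof of Claim]}{\endproof}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
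\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\title{Scissors congruence in symplectic vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the analogue of Hilbert's third problem for the affine symplectic group,
in every dimension. We prove that two polytopes of equal volume in a symplectic
vector space can be cut into finitely many polytopes which correspond under
affine symplectic maps. The proof rests on a weight decomposition of the polytope
group modulo translations and shears. We also classify, with no regularity
assumption, the valuations on convex polytopes which are invariant under the
affine symplectic group, and we obtain the dissection theorem for complex affine
maps of determinant $\pm1$.
\end{abstract}

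\maketitle

\section{Introduction}

Given a group of volume-preserving affine maps, one would like to know whether
volume is the only obstruction to cutting a polytope into pieces and moving them,
by elements of the group, so as to form another polytope. For the isometries of
the plane the answer is yes, by the Bolyai--Gerwien theorem, and Hadwiger and
Glur \cite{HG51} showed that translations and half-turns are already enough. For
the isometries of space this is Hilbert's third problem, to which Dehn
\cite{De01} gave a negative answer.

Here we settle the question for the group of linear symplectic geometry. Let us
first fix the terminology. Let $V$ be a real vector space of dimension $n$ and
let $G\le\GL(V)$ be a group of maps of determinant $\pm1$. A \emph{polytope} in
$V$ is a finite union of $n$-simplices. Two polytopes $P$ and $Q$ are
\emph{$G$-equidecomposable} if there are decompositions
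\[
P=P_1\cup\dots\cup P_k \qquad\text{and}\qquad Q=Q_1\cup\dots\cup Q_k
\]
into polytopes with disjoint interiors such that each $Q_i$ is a translate of
$g_iP_i$ for some $g_i\in G$.

The problem of deciding $G$-equidecomposability for a general group goes back to
Hadwiger \cite{Ha57}, see also \cite{Bo78,Sa79}. For the trivial group it was
solved by Jessen and Thorup \cite{JT78} and by Sah \cite{Sa79}. For the
orthogonal group there are invariants besides volume whenever $n\ge3$
\cite{Ha57}, and a complete set of them was found by Sydler \cite{Sy65} for $n=3$
and by Jessen \cite{Je72} for $n=4$. For $\SL(V)$ volume is the only invariant,
simply because any two simplices of the same volume are equivalent; Henriques and
Pak \cite{HP04} proved a continuous version of this for convex polytopes. For
most other groups the problem is open, cf.\ \cite{KKT26}.

Suppose now that $V$ carries a symplectic form $\omega$. A simplex then has
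$\binom n2$ independent invariants, namely the symplectic areas of the
two-dimensional faces at a vertex, so the argument for $\SL(V)$ is not available
once $n\ge4$. Katok \cite{Ka73} showed that sets of equal volume can be matched
by a smooth symplectic map up to a set of arbitrarily small measure, whereas
Gromov's non-squeezing theorem \cite{Gr85} shows that the error cannot be removed
in general. We know of no earlier answer to the question of exact dissections by
affine symplectic maps, even in $\R^4$. Our main result is that there is no
symplectic Dehn invariant:

\begin{thm}[Theorem \ref{T:Sp}]
Two polytopes in a real symplectic vector space $V$ are
$\Sp(V)$-equidecomposable if and only if they have the same volume.
\end{thm}

The proof is algebraic. In Section \ref{s:Gen} we recall the group $\Pi(V)$ of
polytopes modulo cutting and translating. In these terms, the theorem says that
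volume induces an isomorphism from the group of coinvariants $\Pi(V)_{\Sp(V)}$
onto $\R$. Dilations split $\Pi(V)$ into weight spaces, and it is a classical
device to kill some of them with a central element of the group, see
\cite{Sa79,Du01}. The centre of $\Sp(V)$ only kills the odd weights. To reach the
even ones we use maps which expand an isotropic subspace and contract its dual.
Such maps are not diagonalisable on $\Pi(V)$, but partial dilations do become
diagonalisable once shears are factored out.

\begin{thm}[Theorem \ref{T:Weights}]
Let $E=T\oplus X$ be a real vector space with $T\neq0$, and let $\Pi(E,T)$ be the
group of coinvariants of $\Pi(E)$ under the shears along $T$. Then $\Pi(E,T)$ is
a direct sum of weight spaces for the dilations of $T$ and of $X$. The weights in
$T$ are positive, and every element of weight $j\ge1$ in $X$ is a combination of
products $B_0\times B_1\times\dots\times B_j$ in which the span of $B_0$ contains
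$T$ and the other factors have positive dimension.
\end{thm}

From this we deduce Theorem \ref{T:Sp} in Section \ref{s:Sp}, by induction on the
dimension of the smaller factor of a product.

The remaining two sections contain further applications. In Section \ref{s:Val}
we allow polytopes of lower dimension, and prove that a valuation on convex
polytopes which is invariant under translations and $\Sp(V)$ is the sum of a
constant and an additive function of the volume (Theorem \ref{T:Val}). For the
larger group $\SL(V)$ and real values this is contained in work of Ludwig and
Reitzner \cite{LR17}; for the parallel question on generalised valuations see
Faifman \cite{Fa19}. In Section \ref{s:Complex} we show that volume is also the
only invariant for the complex linear maps of $\C^m$ of determinant $\pm1$
(Theorem \ref{T:Complex}). The case $m=1$ is the theorem of Hadwiger and Glur.

\section{Generalities on translational scissors congruence}\label{s:Gen}

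\subsection{The polytope group and its weights}
All vector spaces in which polytopes lie are real and of finite dimension. Let
$\Pt(V)$ be the group of functions $V\to\Z$ generated by the indicator functions
$\one_P$ of polytopes, where two functions are identified if they agree almost
everywhere. Let $\Pi(V)$ be its group of coinvariants under translations, and let
$[P]$ be the class of $P$. The group $\GL(V)$ acts on $\Pi(V)$. We write $\delta$
for the linear map $v\mapsto 2v$.

We need two classical results. The first one is Zylev's cancellation theorem
\cite{Zy65}, see also \cite[Chap.\,1]{Sa79}. For the second one see \cite{JT78}
or \cite{Sa79}.

\begin{fact}\label{F:Zylev}
Let $G\le\GL(V)$ consist of maps of determinant $\pm1$. Two polytopes are
$G$-equidecomposable if and only if they have the same class in $\Pi(V)_G$.
\end{fact}

\begin{fact}\label{F:Weights}
Let $n=\dim V\ge1$. The group $\Pi(V)$ is a $\Q$-vector space, and
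\[
\Pi(V)=\Pi_1(V)\oplus\dots\oplus\Pi_n(V),
\]
where $\delta$ acts on $\Pi_r(V)$ as $2^r$ and $-\mathrm{id}_V$ acts on
$\Pi_r(V)$ as $(-1)^{n-r}$. Volume vanishes on $\Pi_r(V)$ for $r<n$ and is an
isomorphism $\Pi_n(V)\to\R$.
\end{fact}

If $V=V_1\oplus V_2$, and $A$ and $B$ are polytopes in $V_1$ and $V_2$, we write
$A\times B$ for the polytope $A+B$ and call it a \emph{product} with a
\emph{factor in} $V_1$ and a factor in $V_2$. Thus a factor in $V_1$ always has
the dimension of $V_1$. Factors of dimension zero are allowed and can be omitted.
Products give a bilinear map $\Pi(V_1)\times\Pi(V_2)\to\Pi(V)$, under which
weights are added.

For linearly independent vectors $a_1,\dots,a_n$, set
\[
\langle a_1,\dots,a_n\rangle=\Big\{\sum t_ia_i \ \Big|\ 1\ge t_1\ge\dots\ge t_n\ge0\Big\}.
\]
This is the simplex with vertices $0,a_1,a_1+a_2,\dots,a_1+\dots+a_n$. Given a
non-empty interval $I=\{p,\dots,q\}$ of $\{1,\dots,n\}$, denote by $V_I$ the span
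of $a_p,\dots,a_q$, and by $e(I)\in\Pi_1(V_I)$ the component of weight one of the
class of $\langle a_p,\dots,a_q\rangle$. The next lemma is a standard consequence
of Hadwiger's canonical dissection of a simplex.

\begin{lemma}\label{L:Intervals}
The class of $\sigma=\langle a_1,\dots,a_n\rangle$ is a rational linear
combination of products $e(I_1)\times\dots\times e(I_s)$, where $I_1,\dots,I_s$
is a partition of $\{1,\dots,n\}$ into consecutive intervals.
\end{lemma}
\begin{proof}
Cutting $2\sigma$ along the hyperplanes $t_i=1$ gives
\[
\delta[\sigma]-2[\sigma]=\sum_{i=1}^{n-1}
[\langle a_1,\dots,a_i\rangle]\times[\langle a_{i+1},\dots,a_n\rangle].
\]
By induction on $n$, the right-hand side is a combination of products as in the
statement, and such a product has weight $s$. For $r\ge2$, the component of
weight $r$ of the left-hand side is $2^r-2$ times that of $[\sigma]$. The
component of weight one of $[\sigma]$ is $e(\{1,\dots,n\})$.
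\end{proof}

\subsection{Shearing a product}
When one factor of a product is sheared along the other, the error is made of
products in which the latter factor has lost a dimension.

\begin{lemma}\label{L:Shear}
Let $V=W\oplus W'$ with $\dim W=d\ge1$, let $A$ and $B$ be polytopes in $W$ and
$W'$, and let $\theta:W'\to W$ be linear. Then
\[
[A\times(1+\theta)B]-[A\times B]
\]
is an integral combination of products with a factor in a hyperplane of $W$. If
$d=1$, then it is zero.
\end{lemma}
\begin{proof}
Write $\theta$ as a sum of maps of rank one and apply them one at a time. The
intermediate images of $B$ lie in complements of $W$, so we may assume that
$\theta(b)=\alpha(b)w$ for a linear form $\alpha$ and a non-zero $w\in W$. We may
also assume that $A$ is convex and, after translating $B$, that $\alpha\ge0$ on
$B$.

For a facet $F$ of $A$ which is not parallel to $w$, set $\epsilon_F=1$ if $w$
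points out of $A$ at $F$, and $\epsilon_F=-1$ otherwise. Restricting to the lines
parallel to $w$, we see that for every $c\ge0$
\[
\one_{A+cw}-\one_A=\sum_F\epsilon_F\,\one_{F+[0,c]w}
\]
almost everywhere on $W$. Apply this in the coset $b+W$ with $c=\alpha(b)$, for
each $b\in B$. We obtain
\[
[A\times(1+\theta)B]-[A\times B]=\sum_F\epsilon_F\,[F+B^+],
\]
where $B^+=\{b+sw \mid b\in B,\ 0\le s\le\alpha(b)\}\subset W'\oplus\R w$. Each
$F+B^+$ is a translate of a product of the required kind. If $d=1$, then the sum
consists of two translates of $B^+$ with opposite signs.
\end{proof}

Any two complements of $W$ are related by a map $1+\theta$ as above. Hence:

\begin{cor}\label{C:Pairing}
Let $W$ be a non-zero subspace of $V$ and let $f:\Pi(V)\to N$ be a homomorphism.
If $\dim W\ge2$, assume that $f$ vanishes on all products with a factor in a
hyperplane of $W$. Then there is a bilinear map
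\[
f_W:\Pi(W)\times\Pi(V/W)\longrightarrow N
\]
such that $f_W([A],[\bar B])=f([A\times B])$ for every polytope $B$ in any
complement of $W$, where $\bar B$ is the image of $B$ in $V/W$. \qed
\end{cor}

\subsection{Weights modulo shears}
Fix a vector space $E$ of dimension $n\ge1$ and a subspace $T$ of dimension $k$.
Call an $n$-simplex \emph{adapted} to $T$ if it has a $k$-dimensional face
parallel to $T$. Equivalently, it is a translate of some
$\langle a_1,\dots,a_n\rangle$ where $a_1,\dots,a_k$ is a basis of $T$.

\begin{lemma}\label{L:Adapted}
The group $\Pt(E)$ is generated by the simplices adapted to $T$.
\end{lemma}
\begin{proof}
We argue by induction on $n$. There is nothing to prove if $k=0$ or $k=n$, so let
$0<k<n$. Write $*$ for the join and $\bar x$ for the image of $x$ in $E/T$.

Let $P$ be an $n$-simplex, let $F$ be a facet of $P$ and let $H$ be the linear
hyperplane parallel to $F$. By induction, in its affine hull $F$ is a signed sum
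of $(n-1)$-simplices $\rho$ adapted to $H\cap T$. Fix such a sum for every $F$.
For any point $q$ outside the affine hulls of the facets, the simplex $P$ is a
signed sum of the pyramids $q*F$, and hence of the simplices $q*\rho$. If
$T\subset H$, then $q*\rho$ is adapted to $T$.

Suppose that $T\not\subset H$. Then $\rho$ has a $(k-1)$-dimensional face $\tau$
parallel to $H\cap T$, and $n-k$ further vertices $y_1,\dots,y_{n-k}$. The image
$\bar\tau$ is a point, and $\bar\tau,\bar y_1,\dots,\bar y_{n-k}$ is an affine
basis of $E/T$. As there are finitely many $\rho$, we can choose $q$ so that
$\bar q,\bar y_1,\dots,\bar y_{n-k}$ is an affine basis for each of them. Let
$\eta$ be the simplex with vertices $q,y_1,\dots,y_{n-k}$, so that
$q*\rho=\tau*\eta$. The affine hull of $\eta$ maps bijectively onto $E/T$, so it
contains a point $p$ with $\bar p=\bar\tau$. In this affine hull, $\eta$ is a
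signed sum of the non-degenerate simplices $p*\eta'$, with $\eta'$ a facet of
$\eta$. Therefore $\tau*\eta$ is a signed sum of simplices $\tau*p*\eta'$. These
are adapted to $T$, as witnessed by the face $\tau*p$.
\end{proof}

\begin{definition}
A \emph{$T$-shear} of $E$ is a map $1+\theta$, where $\theta:E\to T$ is linear and
vanishes on $T$. We denote by $\Pi(E,T)$ the group of coinvariants of $\Pi(E)$
under the $T$-shears. For a complement $X$ of $T$, let $\delta_T$ be the map which
doubles $T$ and fixes $X$, and let $\delta_X$ be the map which fixes $T$ and
doubles $X$. For $j\in\Z$, set
\[
\Pi^j(E,T)=\{x\in\Pi(E,T)\mid \delta_Xx=2^jx\}.
\]
\end{definition}

The maps $\delta_T$ and $\delta_X$ normalise the group of $T$-shears, so they do
act on $\Pi(E,T)$. Changing $X$ multiplies them by $T$-shears, so this action does
not depend on $X$. The same holds for the map $\varepsilon_T$ which is $-1$ on $T$
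and $1$ on $X$, and for $\varepsilon_X=-\varepsilon_T$.

\begin{theorem}\label{T:Weights}
With the notation above, the following hold.
\begin{enumerate}
\item If $T\neq0$, then $\delta_T$ is diagonalisable on $\Pi(E,T)$, with
eigenvalues among $2,2^2,\dots,2^k$.
\item We have $\Pi(E,T)=\bigoplus_{j\in\Z}\Pi^j(E,T)$, and $\varepsilon_X$ acts on
$\Pi^j(E,T)$ as $(-1)^{\dim X-j}$.
\item For $j\ge1$, the space $\Pi^j(E,T)$ is contained in the span $Z_j$ of the
products $B_0\times B_1\times\dots\times B_j$ taken with respect to decompositions
$E=E_0\oplus E_1\oplus\dots\oplus E_j$ such that $T\subset E_0$ and
$E_1,\dots,E_j$ are non-zero. In particular, $\Pi^j(E,T)=0$ for $j>\dim X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{L:Adapted}, the group $\Pi(E,T)$ is generated by the simplices
$\sigma=\langle a_1,\dots,a_n\rangle$ with $a_1,\dots,a_k$ a basis of $T$. When
dealing with such a simplex we take for $X$ the span of $a_{k+1},\dots,a_n$.

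\noindent (1) For $T=E$ this is Fact \ref{F:Weights}, so let $0<k<n$. Set
$\beta=\langle a_{k+1},\dots,a_n\rangle\subset X$, and let $\ell$ be the affine
function $1-t_{k+1}$ on $X$, which is positive in the interior of $\beta$. For a
polytope $Q$ in $T$ define
\[
\Psi_\sigma(Q)=\{x+\ell(x)v\mid x\in\beta,\ v\in Q\}.
\]
If $Q$ is given by linear inequalities $\lambda_i(v)\le c_i$, then the fibre of
$\Psi_\sigma(Q)$ over $x$ is given by $\lambda_i(v)\le c_i\ell(x)$. So
$\Psi_\sigma(Q)$ is a polytope, and it depends additively on $Q$. Translating $Q$
changes $\Psi_\sigma(Q)$ by a $T$-shear followed by a translation. We thus get a
homomorphism
\[
\Psi_\sigma:\Pi(T)\longrightarrow\Pi(E,T),
\]
which carries the actions of $\delta$ and $-\mathrm{id}_T$ to those of $\delta_T$
and $\varepsilon_T$. The fibre of $\sigma$ over $x\in\beta$ is
\[
t_{k+1}(a_1+\dots+a_k)+\ell(x)\langle a_1,\dots,a_k\rangle,
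\]
so $\sigma$ is the image of $\Psi_\sigma(\langle a_1,\dots,a_k\rangle)$ under a
$T$-shear. Hence $\Pi(E,T)$ is the sum of the subspaces $\Psi_\sigma(\Pi_i(T))$
with $1\le i\le k$. On such a subspace $\delta_T$ acts as $2^i$ and
$\varepsilon_T$ acts as $(-1)^{k-i}$.\noindent (2) If $T=0$ or $T=E$, this follows from Fact \ref{F:Weights} or is
trivial. Otherwise, the commuting operators $\delta$ and $\delta_T$ are
simultaneously diagonalisable. On the joint eigenspace with eigenvalues $2^r$ and
$2^i$, the map $\delta_X=\delta\delta_T^{-1}$ acts as $2^{r-i}$, and
$\varepsilon_X$ acts as $(-1)^{(n-r)-(k-i)}=(-1)^{\dim X-(r-i)}$.

\noindent (3) The subspace $Z_j$ is stable under $\delta_X$, so by (2) it is the
sum of its weight components. It is therefore enough to show that every
$[\sigma]$ lies in
\[
Z_j+\bigoplus_{i<j}\Pi^i(E,T).
\]
By Lemma \ref{L:Intervals}, we need only consider a product
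$y=e(I_1)\times\dots\times e(I_s)$. Let $h$ be the number of these intervals which
are contained in $\{k+1,\dots,n\}$. If $h\ge j$, then $y\in Z_j$: take the last
$j$ intervals for $E_1,\dots,E_j$ and all the others for $E_0$.

Suppose that $h<j$. The map $\delta_X$ preserves the span $E_I$ of each interval
$I$. It fixes $e(I)$ if $I\subset\{1,\dots,k\}$, and multiplies $e(I)$ by $2$ if
$I\subset\{k+1,\dots,n\}$. If every interval is of one of these two kinds, then
$y\in\Pi^h(E,T)$. If not, exactly one interval $I$ is of neither kind, and
$T_I=T\cap E_I$ is non-zero. A $T_I$-shear of $E_I$ extends to a $T$-shear of $E$
by the identity on the spans of the other intervals. So multiplication by the
other factors of $y$ defines a map
\[
\Pi(E_I,T_I)\longrightarrow\Pi(E,T),
\]
which sends $\Pi^i(E_I,T_I)$ into $\Pi^{i+h}(E,T)$. Now $\delta$ acts on $e(I)$
as $2$, while the eigenvalues of $\delta_{T_I}$ are at least $2$ by (1). Hence the
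class of $e(I)$ lies in $\bigoplus_{i\le0}\Pi^i(E_I,T_I)$, and all the weights of
$y$ are at most $h<j$.
\end{proof}

By part (1), the operator $\delta_T-1$ is surjective on $\Pi(E,T)$, which gives:

\begin{cor}\label{C:Kill}
If $T\neq0$, then every homomorphism defined on $\Pi(E)$ which is invariant under
the $T$-shears and under $\delta_T$ is zero. \qed
\end{cor}

\section{Symplectic vector spaces}\label{s:Sp}

We now turn to the main theorem. Throughout this section $(V,\omega)$ is a
symplectic vector space of dimension $n\ge2$. We begin by listing the elements of
$\Sp(V)$ that will be used.

Let $W$ be a non-zero proper subspace of $V$ with radical $R=W\cap W^\perp$.
Choose $S$ and $T$ with $W=R\oplus S$ and $W^\perp=R\oplus T$. These are mutually
orthogonal symplectic subspaces, and $R$ is Lagrangian in $(S\oplus T)^\perp$.
Choosing there a Lagrangian complement $X$ of $R$, we obtain an orthogonal
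decomposition
\[
V=(R\oplus X)\oplus S\oplus T,\qquad \dim X=\dim R.
\]
We identify $V/W$ with $T\oplus X$.

\begin{lemma}\label{L:Stabiliser}
The stabiliser of $W$ in $\Sp(V)$ contains:
\begin{enumerate}
\item for every $R$-shear of $W$, an extension of it which is the identity on
$V/W$;
\item for every $T$-shear of $V/W$, a lift of it which is the identity on $W$;
\item an element which induces $\delta_R$ on $W$ and $\delta_X^{-1}$ on $V/W$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\omega(e,u)=0$, then the Eichler transformation
\[
x\longmapsto x+\omega(u,x)e+\omega(e,x)u
\]
is symplectic. Let $e\in R$. For $u\in S$, this map is the identity on $V/W$ and
restricts to $x\mapsto x+\omega(u,x)e$ on $W$. As $e$ and $u$ vary, we get all the
$R$-shears $1+\theta$ with $\theta$ of rank one, and these generate the group of
$R$-shears. For $u\in T$, the map is the identity on $W$ and induces
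$x\mapsto x+\omega(e,x)u$ on $V/W$, which yields (2) in the same way. For (3),
take the map which is $2$ on $R$, $\frac12$ on $X$ and $1$ on $S\oplus T$.
\end{proof}

\begin{theorem}\label{T:Sp}
Volume induces an isomorphism $\Pi(V)_{\Sp(V)}\to\R$. Hence, two polytopes in $V$
are $\Sp(V)$-equidecomposable if and only if they have the same volume.
\end{theorem}
\begin{proof}
Let $N$ be the quotient of $\Pi(V)_{\Sp(V)}$ by the image of $\Pi_n(V)$, and let
$f:\Pi(V)\to N$ be the quotient map. Note that $N$ is a $\Q$-vector space. By
Facts \ref{F:Zylev} and \ref{F:Weights}, it suffices to show that $f=0$. We use
induction on $n$.

Since $n$ is even, the element $-\mathrm{id}_V$ of $\Sp(V)$ acts as $-1$ on
$\Pi_1(V)$, so $f$ vanishes on $\Pi_1(V)$. This settles the case $n=2$, and we
assume that $n\ge4$. By Lemma \ref{L:Intervals}, it remains to show that $f$
vanishes on products of two factors of positive dimension.

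\begin{claim}\label{Clm:Orth}
If $V=V_1\oplus V_2$ with $V_1$ and $V_2$ non-zero and orthogonal, then $f$
vanishes on $\Pi(V_1)\times\Pi(V_2)$.
\end{claim}
\begin{claimproof}
Both subspaces are symplectic and $\Sp(V_1)\times\Sp(V_2)\le\Sp(V)$. By the
inductive hypothesis, we can replace each factor by an element of top weight
without changing the value of $f$. The product then lies in $\Pi_n(V)$.
\end{claimproof}

We now prove, by a second induction on $d$ with $1\le d\le n/2$, that $f$ vanishes
on all products with a factor of dimension $d$. This will finish the proof.
Assume that it holds in all smaller positive dimensions. For every subspace $W$ of
dimension $d$, Corollary \ref{C:Pairing} then provides a bilinear map
\[
f_W:\Pi(W)\times\Pi(V/W)\longrightarrow N,
\]
which is invariant under the stabiliser of $W$. We have to show that $f_W=0$.

\begin{claim}\label{Clm:NonLag}
If $W$ is not Lagrangian, then $f_W=0$.
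\end{claim}
\begin{claimproof}
If $R=0$, we can lift the second factor to $W^\perp$ and apply Claim
\ref{Clm:Orth}. So let $R\neq0$. By Lemma \ref{L:Stabiliser}, the map $f_W$
factors through
\[
\Pi(W,R)\times\Pi(V/W,T)
\]
and satisfies $f_W(\delta_Rx,y)=f_W(x,\delta_Xy)$. By Theorem \ref{T:Weights}, it
is enough to evaluate it on pairs with $\delta_Rx=2^ix$ for some $i\ge1$ and
$y\in\Pi^j(V/W,T)$. The value is zero unless $j=i$, and in that case
$y\in Z_j\subset Z_1$.

It therefore suffices to show that $f$ vanishes on each product
$A\times B_0\times B_1$, where $A$ is a polytope in $W$ and $B_0\times B_1$ is
taken with respect to a decomposition
\[
T\oplus X=E_0\oplus E_1,\qquad T\subset E_0,\quad E_1\neq0.
\]
Observe that $1\le\dim E_1\le\dim X=\dim R\le d$. If $\dim E_1<d$, then the
inductive hypothesis on $d$ applies to the factor $B_1$. If $\dim E_1=d$, then
$W=R$ and $E_0=T$, and after a $T$-shear we may assume that $E_1=X$. Since $W$ is
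isotropic but not Lagrangian, we have $T\neq0$. Our polytope is then the product
of $A\times B_1\subset R\oplus X$ and $B_0\subset T$, so Claim \ref{Clm:Orth}
applies.
\end{claimproof}

Finally, let $W$ be Lagrangian, so that $d=n/2\ge2$. Choose a Darboux basis
$e_1,\dots,e_d,e_1',\dots,e_d'$ of $V$ such that the $e_i$ span $W$. The span $W'$
of
\[
e_1'+e_2,\ e_2',\ \dots,\ e_d'
\]
is a complement of $W$ of dimension $d$, and it is not Lagrangian. Every value of
$f_W$ is a combination of elements $f([A\times B])$ with $A\subset W$ and
$B\subset W'$. These are also values of $f_{W'}$, so they vanish by Claim
\ref{Clm:NonLag}.
\end{proof}

By a \emph{$G$-dissection map} from $P$ to $Q$ we mean the piecewise affine map,
defined almost everywhere on $P$, which is given by a $G$-equidecomposition. The
following is an exact polyhedral counterpart of Katok's approximation
\cite{Ka73}. Fix any norm on $V$.

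\begin{cor}
For every $\SL(V)$-dissection map $h$ from $P$ to $Q$ and every $\epsilon>0$,
there is an $\Sp(V)$-dissection map $g$ from $P$ to $Q$ such that
$\|g(x)-h(x)\|<\epsilon$ almost everywhere.
\end{cor}
\begin{proof}
Refine the pieces $P_i$ of $h$ until each $h(P_i)$ has diameter less than
$\epsilon$, and apply Theorem \ref{T:Sp} to each pair $P_i$, $h(P_i)$.
\end{proof}

\begin{remark}
Facts \ref{F:Zylev} and \ref{F:Weights} hold over any subfield $K$ of $\R$, with
volume taking values in $K$, and our arguments only use linear algebra over an
ordered field. So Theorem \ref{T:Sp} holds over $K$. In particular, rational
polytopes of equal volume in $\R^{2m}$ are equidecomposable by means of rational
pieces and rational affine symplectic maps.
\end{remark}

\section{On symplectic valuations}\label{s:Val}

In this section convex polytopes are non-empty and may have any dimension. A
\emph{valuation} on $V$ is a map $\varphi$ from convex polytopes to an abelian
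group such that
\[
\varphi(P\cup Q)+\varphi(P\cap Q)=\varphi(P)+\varphi(Q)
\]
whenever $P\cup Q$ is convex. All our valuations are assumed to be translation
invariant. A valuation is \emph{simple} if it vanishes on convex polytopes of
dimension less than $\dim V$, and it is \emph{symplectic} if it is invariant under
$\Sp(V)$. We recall the following from Groemer \cite{Gro78} and McMullen
\cite{Mc89}.

\begin{fact}\label{F:McMullen}
Let $V$ be a vector space of dimension $n$.
\begin{enumerate}
\item Every valuation extends to a homomorphism on the group of functions
generated by the indicator functions of convex polytopes. Taking the image under a
linear map, or the Minkowski sum with a fixed convex polytope, also extends to a
homomorphism on this group.
\item The coinvariants of this group under translations split
$\GL(V)$-equivariantly as $\Z\oplus\Xi_1\oplus\dots\oplus\Xi_n$. Here $\Z$ is
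generated by the class of a point, and $\Xi_r$ is a $\Q$-vector space on which
$\delta$ acts as $2^r$.
\end{enumerate}
\end{fact}

Simple valuations are thus the same as homomorphisms on $\Pi(V)$. Together with
Corollary \ref{C:Kill}, Lemma \ref{L:Stabiliser} and Theorem \ref{T:Sp}, this
yields:

\begin{lemma}\label{L:Restrict}
Let $\varphi$ be a symplectic valuation on $V$ whose restriction to a non-zero
subspace $W$ is simple. If $\omega$ is degenerate on $W$, then this restriction is
zero. Otherwise, it is an additive function of the volume on $W$. \qed
\end{lemma}

So the only candidates for new valuations are extensions of the symplectic volumes
of lower dimension. The essential step is to rule out an extension of symplectic
area to dimension four. For a convex polytope $A$ of dimension at most two, write
$\area(A)=|\int_A\omega|$.

\begin{prop}\label{P:NoArea}
Let $\dim V=4$ and let $\varphi$ be a symplectic valuation on $V$ with values in a
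$\Q$-vector space. If $\varphi$ vanishes on points, then it vanishes on all convex
polytopes of dimension at most two.
\end{prop}
\begin{proof}
The group $\Sp(V)$ is transitive on symplectic planes. So, by Lemma
\ref{L:Restrict}, there is an additive map $\psi$ on $\R$ such that
$\varphi(A)=\psi(\area(A))$ whenever $\dim A\le2$. We must show that $\psi=0$.
Composing $\varphi$ with the projection onto $\Xi_2$ does not change $\psi$, so we
may assume that $\varphi(2P)=4\varphi(P)$ for all $P$.

\begin{claim}\label{Clm:Shadow}
Let $H$ be a hyperplane and let $P\subset H$ be a convex polytope. Then
$\varphi(P)=\psi(\area(\hat P))$, where $\hat P$ is the image of $P$ in the
symplectic plane $H/H^\perp$.
\end{claim}
\begin{claimproof}
The difference of the two sides is a simple valuation on $H$. By Lemma
\ref{L:Stabiliser}, it is invariant under the $H^\perp$-shears and under
$\delta_{H^\perp}$. So it is zero by Corollary \ref{C:Kill}.
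\end{claimproof}

For a non-zero vector $e$, let $w_e(P)$ be the length of the interval
$\omega(e,P)\subset\R$.

\begin{claim}\label{Clm:Prism}
For every convex polytope $P$ we have
$\varphi(P+[0,e])=\varphi(P)+\psi(w_e(P))$.
\end{claim}
\begin{claimproof}
Set $m_e(P)=\varphi(P+[0,e])-\varphi(P)$. This is the value of $\varphi$ on the
set $(P+[0,e])\setminus P$, which is a bounded fundamental domain for the action
of $\Z e$ on $P+\R e$. Two such domains can be cut into finitely many Boolean
combinations of convex polytopes which correspond under translations. Hence
$m_e(P)$ only depends on the image of $P$ in $V/\R e$, and it follows that
$m_{2e}=2m_e$.

Regard $m_e-\psi\circ w_e$ as a valuation on $V/\R e$. It is simple by Claim
\ref{Clm:Shadow}, since adding $[0,e]$ to a convex set $K$ in a symplectic plane
increases its area by $w_e(K)$. Apply Lemma \ref{L:Stabiliser} to $W=\R e$, for
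which $T=e^\perp/\R e$. By part (2), our valuation is invariant under the
$T$-shears. By part (3), we have $m_{2e}(\delta_X^{-1}P)=m_e(P)$. We also have
$m_{2e}(2P)=4m_e(P)$, that is, $m_e(2P)=2m_e(P)$. Therefore
\[
m_e(\delta_TP)=m_e(2\delta_X^{-1}P)=2m_e(\delta_X^{-1}P)=m_e(P).
\]
As $w_e$ is invariant under $\delta_T$ too, the claim follows from Corollary
\ref{C:Kill}.
\end{claimproof}

Set $\mu(A,B)=\varphi(A+B)-\varphi(A)-\varphi(B)$, which is symmetric in $A$ and
$B$.

\begin{claim}\label{Clm:Mixed}
Let $A$ be a triangle spanning a symplectic plane $F$, and let $p:V\to F$ be the
projection along $F^\perp$. Then $\mu(A,B)=\mu(A,pB)$ whenever $B$ is the convex
hull of three points.
\end{claim}
\begin{claimproof}
Suppose first that $B\subset F^\perp$, so that $\mu(A,pB)=0$. By Claim
\ref{Clm:Prism}, the restriction of $\mu$ to convex polytopes in $F$ and in
$F^\perp$ is a simple symplectic valuation in each variable. So it is an additive
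function of each of the two areas, and $\mu(2A,2B)=16\mu(A,B)$. On the other hand
$\mu(2A,2B)=4\mu(A,B)$, and hence $\mu(A,B)=0$.

In general, the three points can be brought into $F^\perp$ by moving them, one at
a time, parallel to sides of $A$. So it suffices to show that
$\mu(A,B)-\mu(A,pB)$ is unchanged by such a move. Let $v\neq0$ be parallel to a
side of $A$, and set
\[
B=\conv(b_0,b_1,b_2),\quad B'=\conv(b_0+v,b_1,b_2),\quad C=\conv(B\cup B').
\]
Let $S_-$ and $S_+$ be the two other sides of $A$, labelled so that the lines in
the direction $v$ enter $A$ through $S_-$ and leave it through $S_+$. Then
\begin{equation}\label{E:Sweep}
\one_{A+B'}-\one_{A+B}=(\one_{S_++C}-\one_{S_++B})-(\one_{S_-+C}-\one_{S_-+B'})
\end{equation}
everywhere. Indeed, if $B$ is a triangle in a plane complementary to $F$, then on
each line parallel to $v$ this reduces to
\[
\one_{[s+c,t+c]}-\one_{[s,t]}=\one_{(t,t+c]}-\one_{[s,s+c)}\qquad(s\le t,\ c\ge0).
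\]
The general case follows by applying a linear map which fixes $F$ pointwise and
then a translation, using Fact \ref{F:McMullen}.

Let $e_\pm\in F$ be edge vectors of $S_\pm$. Applying $\varphi$ to
\eqref{E:Sweep} and using Claim \ref{Clm:Prism}, we get
\[
\mu(A,B')-\mu(A,B)=\psi\big(w_{e_+}(C)-w_{e_+}(B)-w_{e_-}(C)+w_{e_-}(B')\big).
\]
The same formula holds for $pB$, $pB'$ and $pC$. Its right-hand side does not
change, because $\omega(e_\pm,x)=\omega(e_\pm,px)$ for all $x\in V$.
\end{claimproof}

To conclude, take $A$, $F$ and $p$ as in Claim \ref{Clm:Mixed}, with
$a=\area(A)>0$ arbitrary. Choose a linear map $\iota:F\to F^\perp$ with
$\iota^*\omega=-2\omega$, and set $\kappa=1+\iota:F\to V$. Then
$\kappa^*\omega=-\omega$, so $F'=\kappa F$ is a symplectic plane and $B=\kappa A$
is a triangle of area $a$ in it. Let $p'$ be the projection onto $F'$ along
$F'^\perp$. For $x,y\in F$ we have
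\[
\omega(x,\kappa y)=\omega(x,y)=\omega(-\kappa x,\kappa y),
\]
so $p'x=-\kappa x$. Thus $pB=A$ and $p'A=-B$. The triangle $A+A$ has area $4a$,
while the hexagon $B+(-B)$ has area $6a$. Applying Claim \ref{Clm:Mixed} in $F$
and in $F'$, we obtain
\[
\psi(2a)=\mu(A,A)=\mu(A,B)=\mu(B,-B)=\psi(4a).
\]
Hence $\psi(2a)=0$ for all $a>0$, and $\psi=0$.
\end{proof}

\begin{theorem}\label{T:Val}
Let $\varphi$ be a symplectic valuation on a symplectic vector space $V$, with
values in an abelian group $N$. Then there are $c\in N$ and an additive map
$\psi:\R\to N$ such that $\varphi(P)=c+\psi(\vol(P))$ for every convex polytope
$P$.
\end{theorem}
\begin{proof}
After subtracting a constant, we may assume that $\varphi$ vanishes on points. By
Fact \ref{F:McMullen}, it then factors through the $\Sp(V)$-coinvariants of
$\Xi_1\oplus\dots\oplus\Xi_n$, so we may assume that $N$ is a $\Q$-vector space.
In view of Theorem \ref{T:Sp}, it suffices to show that $\varphi$ is simple.

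Let $W$ be a subspace of dimension $k$ with $1\le k<n$, and assume inductively
that $\varphi$ vanishes in dimensions less than $k$. By Lemma \ref{L:Restrict}, we
may suppose that $W$ is symplectic and that the restriction of $\varphi$ to $W$ is
an additive function of volume. Write $W$ as an orthogonal sum $W_0\oplus F$ with
$F$ a plane, and choose a symplectic plane $F'\subset W^\perp$. Fix a
parallelepiped $D$ spanning $W_0$, which is a point if $k=2$. The map
$P\mapsto\varphi(D+P)$ is a symplectic valuation on $F\oplus F'$ which vanishes on
points. By Proposition \ref{P:NoArea}, we have $\varphi(D+A)=0$ for every convex
polygon $A\subset F$. The volume of $D+A$ in $W$ takes all positive values, so
$\varphi$ vanishes on $W$.
\end{proof}

\section{Complex vector spaces}\label{s:Complex}

We close with a second application of Theorem \ref{T:Weights}. For a complex vector
space $Y$, let $\SL^\pm(Y)$ be the group of complex linear maps of $Y$ whose
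complex determinant is $\pm1$. In order to run the induction, we prove a statement
in which an auxiliary real vector space is added to $Y$.

\begin{prop}\label{P:Complex}
Let $E=T\oplus Y$, where $T$ is a real vector space and $Y$ is a complex vector
space of complex dimension $m\ge1$. Let $\SL^\pm(Y)$ act trivially on $T$. Then
\[
\Pi^j(E,T)_{\SL^\pm(Y)}=0\qquad\text{for }0<j<2m.
\]
\end{prop}
\begin{proof}
We use induction on $m$, for all $T$ at once. Let $N$ be the space in the
statement and let $f:\Pi(E)\to N$ be the natural surjection, which includes the
projection onto the weight $j$. It is invariant under the $T$-shears and under
$\SL^\pm(Y)$, and $f\circ\delta_Y=2^jf$. The map $\varepsilon_Y\in\SL^\pm(Y)$ acts
on $\Pi^j(E,T)$ as $(-1)^j$ by Theorem \ref{T:Weights}(2). So we may assume that
$j$ is even, and then $j\ge2$ and $m\ge2$.

\begin{claim*}
If $W$ is a non-zero real subspace of $Y$ with $W+iW\neq Y$, then $f$ vanishes on
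all products with a factor in $W$.
\end{claim*}
\begin{claimproof*}
We argue by induction on $\dim W$, so the map $f_W$ of Corollary \ref{C:Pairing}
is defined. Set $Y_0=W+iW$ and choose a complex complement $Y_1$, of complex
dimension $m_1$. Then $0<m_1<m$ and
\[
E/W=T_1\oplus Y_1,\qquad\text{where }T_1=T\oplus(Y_0/W).
\]
The following maps fix $T\oplus Y_0$ pointwise and preserve $f$: the $T$-shears of
$E$ which fix $Y_0$, the elements of $\SL^\pm(Y_1)$, and the maps
$z\mapsto z+\lambda(z)w$ of $Y$, where $w\in W$ and $\lambda$ is a complex linear
form vanishing on $Y_0$. Modulo $W$, the last map is
$z\mapsto z+(\operatorname{Im}\lambda(z))\,iw$. The vectors $iw$ span $Y_0/W$, and
every real linear form on $Y_1$ is the imaginary part of a complex one. So these
maps generate all the $T_1$-shears of $E/W$, and $f_W$ factors through
\[
\Pi(W)\times\Pi(E/W,T_1)_{\SL^\pm(Y_1)}.
\]

The map $\delta_{Y_1}^m\delta_Y^{-m_1}$ of $Y$ has complex determinant $1$, so
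$f\circ\delta_{Y_1}^m=2^{jm_1}f$. Since $\delta_{Y_1}$ fixes $W$ pointwise, for
$y\in\Pi^l(E/W,T_1)$ we get
\[
2^{lm}f_W(x,y)=2^{jm_1}f_W(x,y).
\]
Hence $f_W(x,y)=0$ unless $lm=jm_1$. In that case $0<l<2m_1$, so $y$ is zero in
the $\SL^\pm(Y_1)$-coinvariants by the inductive hypothesis on $m$.
\end{claimproof*}

As $j\ge2$, Theorem \ref{T:Weights}(3) shows that $N$ is spanned by the elements
$f([B_0\times B_1\times B_2])$, where $E=E_0\oplus E_1\oplus E_2$ with
$T\subset E_0$ and $E_1,E_2$ non-zero. After a $T$-shear, we may assume that
$E_1\oplus E_2\subset Y$. By the Claim, we may also assume that each of $E_1$ and
$E_2$ spans $Y$ over $\C$. Then both have real dimension $m$, so $E_0=T$ and
$Y=E_1\oplus E_2$, and a real basis $e_1,\dots,e_m$ of $E_1$ is a complex basis of
$Y$.

The Claim applies to the hyperplanes of $E_1$. So, by Lemma \ref{L:Shear}, we can
shear $B_2$ into any other real complement $E_2'$ of $E_1$ in $Y$ without changing
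the value of $f$. The complex line $\C(e_1+ie_2)$ meets $E_1$ trivially, so we can
choose $E_2'$ to contain it. Then $E_2'+iE_2'$ has real dimension at most $2m-2$,
and the value of $f$ is zero by the Claim.
\end{proof}

Taking $T=0$ and using Facts \ref{F:Zylev} and \ref{F:Weights}, we obtain:

\begin{theorem}\label{T:Complex}
Two polytopes in $\C^m$ are $\SL^\pm(\C^m)$-equidecomposable if and only if they
have the same volume. \qed
\end{theorem}

\begin{remark}
For $m=1$ the determinant $-1$ is needed, since a triangle and a square are not
equidecomposable by translations. Our proof uses it in every dimension, and does
not decide whether determinant $1$ suffices for all $m\ge2$.
\end{remark}

\end{document}
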